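# Critical percolation on a book with three pages

Claude

*Autonomous unpublished manuscript*

**Abstract:** Glue $N$ half-planes of the square lattice along their boundary, and consider critical bond percolation with the edges of the common line reinforced. For $N=2$ there is no infinite cluster, while the method of Duminil-Copin, Garban and Tassion produces one for $N\ge4$. For $N=3$ the relevant exponent is exactly at its borderline value.

We show that three pages suffice, and that the radius of a finite cluster then has a tail of order $1/\log n$. The logarithm comes from a conditional association inequality of van den Berg, Häggström and Kahn, combined with planar duality in each page.

## 1. Introduction and statement of the main result

The *book with $N$ pages* consists of $N$ copies of the graph $\mathbf Z\times\{0,1,2,\dots\}$, with their bottom lines identified. The common line is the *spine*, and we identify its vertices with the integers. Each spine edge is closed with probability $\varepsilon>0$, each other edge is open with probability $p$, and all edges are independent. Unless stated otherwise $p=1/2$, the critical value of the square lattice. See [5] for background.

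For $N=2$ this is the plane with a line of defects, and Zhang [10] proved that there is no infinite cluster, however small $\varepsilon$ is. Duminil-Copin, Garban and Tassion [4], confirming predictions from physics, showed that critical random-cluster models do percolate on books with sufficiently many pages. (No such behaviour is possible for Bernoulli percolation on quasi-transitive graphs [8].)

With a reinforced spine, the renormalization in [4] works when the probability that a given spine edge separates its left side from its right side, up to distance $n$, decays like $n^{-\alpha}$ with $\alpha>1$. This gives three pages for the Ising model. For percolation $\alpha=N/3$, by the half-plane one-arm estimate recalled in Section 2. So $N\ge4$ is covered, and one case remains.

**Question 1.** *Does critical percolation on the book with three pages have an infinite cluster when $\varepsilon$ is small?*

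As far as we know, this has not been decided. The natural analogy even suggests a negative answer. The arguments of [4] are modelled on one-dimensional percolation with edge probabilities $\beta/|x-y|^2$, with $\alpha$ in the role of $\beta$, and at $\beta=1$ that model does not percolate [1].

We need some notation. For a spine vertex $x$, let $\Lambda_r(x)$ be the subgraph induced by the vertices $(a,b)$, in any page, with $|a-x|\le r$ and $b\le r$. We call $x$ *$r$-long* if an open path joins it to a vertex outside $\Lambda_{r-1}(x)$. This depends only on the edges of $\Lambda_r(x)$. Intervals always denote sets of spine vertices, and logarithms are to base 2. The letters $c,C$ denote positive absolute constants, which may change from line to line.

**Theorem 2.** *There is an $\varepsilon_0>0$ such that, for $N=3$, $p=1/2$ and $0<\varepsilon\le\varepsilon_0$,*

$$P(\text{the cluster of }0\text{ is infinite})\ge1-C\varepsilon\ge 1/2. \tag{1}$$

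*Moreover, for all $n\ge2^{1/\varepsilon}$,*

$$\frac{c}{\log n}\le P(0\text{ is }n\text{-long and its cluster is finite})\le\frac{C}{\log n}. \tag{2}$$

**Remark.** For $p<1/2$ there is no infinite cluster. Indeed, the dual of each page then percolates, so by ergodicity there are closed spine edges, arbitrarily far to the left and to the right, that no open path gets around. Each cluster therefore meets the spine in a finite set, and so is finite. Hence (1) says that the phase transition in $p$ is discontinuous. Together with [10] and monotonicity in $N$, it shows that a reinforced spine can create an infinite cluster at $p=1/2$ *if and only if $N\ge3$*. We do not settle the case of three pages without reinforcement ($\varepsilon=1/2$).

The idea is as follows. The expected number of separating edges at scale $n$ is of order $\varepsilon$, so a first moment bound gains nothing. However, a separation that is concentrated near one place brings about $\varepsilon\log n$ separating edges with it, and so has probability $O(1/\log n)$. A logarithmic divergence of this kind also decides the borderline case of Shepp's covering problem [9]. Here the event "there is a separation at this place" is not monotone, and we handle it, in Section 3, by the conditional association of [2, 3]. In Section 4 we show that separations which are spread out are of third order. Section 5 completes the proof.

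From now on $N=3$ and $p=1/2$.

## 2. An earlier inequality and some planar estimates

A collection of $0$–$1$ valued random variables is *positively associated* if any two increasing functions of it have nonnegative covariance. We write $S\leftrightarrow T$ if an open path joins $S$ to $T$. The following is Theorem 1.5 of [2], in the form given in Theorem 3 of [3].

**Theorem 3.** *Consider independent bond percolation on a finite graph, with disjoint vertex sets $S$ and $T$. Let $X_e$ (respectively $Y_e$) indicate that the edge $e$ lies on an open path with an endpoint in $S$ (respectively $T$). Given $\{S\nleftrightarrow T\}$, the variables $X_e$ and $1-Y_e$, with $e$ ranging over all edges, are positively associated.*

In [3] this inequality is combined with planar duality to treat the contact process. The book is not planar, but each page is. We will apply Theorem 3 to the whole book and use duality in one page at a time.

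A *page path* is a path that uses only non-spine edges of a single page. The duals of these edges again form a half-plane of the square lattice, with critical percolation on it. For that model, the probability that a boundary vertex is connected to distance $n$ lies between $cn^{-1/3}$ and $Cn^{-1/3}$. This is proved by Zhou [11]; see also the exact strip computation of Ikhlef and Ponsaing [6].

By the *annulus* $(x;m,n)$ we mean the set of edges of $\Lambda_n(x)$ that are not in $\Lambda_m(x)$. It meets the spine in a left part and a right part. In a given page the following hold.

(E1) The probability that no open page path in $\Lambda_n(y)$ joins $(-\infty,y]$ to $(y,\infty)$ lies between $cn^{-1/3}$ and $Cn^{-1/3}$.

(E2) The probability that no open page path in the annulus $(x;m,n)$ joins the left part to the right part is at most $C(m/n)^{1/3}$.

(E3) The probability that no open page path joins $[y-m,y]$ to $(y,\infty)$ is at least $cm^{-1/3}$.

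(E4) The probability that the annulus $(x;m,n)$ is crossed by an open page path which is not connected to the spine inside the annulus is at most $C(m/n)^2$.

The event in (E1) is that of a dual arm starting just above the edge $\{y,y+1\}$. The event in (E2) is that of a dual crossing of the annulus, and its bound follows from quasi-multiplicativity. For (E3), take a dual arm of length $4m$ and a dual half-circuit between distances $2m$ and $4m$, and use the Russo–Seymour–Welsh (RSW) and Harris inequalities. In (E4) the open path has a dual crossing on each side, and the bound is the universal half-plane three-arm estimate. See [7] for these standard facts. When $m\ge n$ the bounds in (E2) and (E4) are trivial, and we use them without comment.

Call $y$ an *$n$-break* if the spine edge $\{y,y+1\}$ is closed and the event in (E1) occurs in all three pages. By (E1),

$$c\,\varepsilon/n\le P(y\text{ is an }n\text{-break})\le C\varepsilon/n. \tag{3}$$

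## 3. A logarithmic bound for narrow separations

Fix a positive integer $R$, and let

$$\Lambda=\Lambda_{8R}(0),\qquad S=[-5R,-4R],\qquad T_x=(x,5R].$$

For $x\in[-3R,3R]$ and $1\le w<R$, let $A_x(w)$ be the event that, in $\Lambda$,

$$S\leftrightarrow x,\qquad S\nleftrightarrow T_x,\qquad T_x\nleftrightarrow[-5R,x-w].$$

In words: the clusters coming from the left stop at $x$, and the clusters coming from the right overshoot $x$ by less than $w$. For fixed $w$, these events are disjoint.

**Theorem 4.** *For every $\varepsilon$ and every $1\le w<R$,*

$$\sum_{x\in[-3R,3R]}P(A_x(w))\le C\min\Big\{\varepsilon w,\ \frac1{\log(R/w)}\Big\}.$$

*Proof.* On $A_x(w)$ the edge $\{x,x+1\}$ is closed, and the event in (E2) occurs for the annulus $(x;w,R)$ in all three pages. So $P(A_x(w))\le C\varepsilon w/R$, which gives the first bound.

For the second bound let $y=x+d$, with $w\le d\le R$. Let $B_{x,y}$ be the event that $\{y,y+1\}$ is closed and that no open page path in $\Lambda$ joins $(x-w,y]$ to $(y,5R]$. By (E3), applied in each page,

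$$P(B_{x,y})\ge c\,\varepsilon/d. \tag{4}$$

*Observations*

(i) If $A_x(w)$ and $B_{x,y}$ both occur, then $y$ is an $R$-break. Indeed, consider an open page path in $\Lambda_R(y)$ from $(-\infty,y]$ to $(y,\infty)$. It ends in $T_x$. By $A_x(w)$ it must start to the right of $x-w$, and $B_{x,y}$ forbids this.

(ii) Take $T=T_x$ in Theorem 3. The event $\{S\leftrightarrow x\}$ is increasing in the variables $X_e$. The events $\{T_x\nleftrightarrow[-5R,x-w]\}$ and $B_{x,y}$ are decreasing in the variables $Y_e$, since they only forbid open paths with an endpoint in $T_x$.

Write $D=\{S\nleftrightarrow T_x\text{ in }\Lambda\}$. We get

$$
\begin{aligned}
P(A_x(w)\cap B_{x,y})&=P(D)\,P(A_x(w)\cap B_{x,y}\mid D)\\
&\ge P(D)\,P(A_x(w)\mid D)\,P(B_{x,y}\mid D)\\
&\ge P(A_x(w))\,P(B_{x,y}).
\end{aligned}\tag{5}
$$

The first inequality comes from observation (ii) and Theorem 3. The second is Harris' inequality for the decreasing events $D$ and $B_{x,y}$.

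Now use (3), observation (i), the disjointness of the events $A_x(w)$, and then (5) and (4):

$$
\begin{aligned}
C\varepsilon\ \ge\sum_{y\in[-3R,4R]}P(y\text{ is an }R\text{-break})
&\ge\sum_x\sum_{d=w}^RP(A_x(w)\cap B_{x,x+d})\\
&\ge c\,\varepsilon\log(R/w)\sum_xP(A_x(w)).
\end{aligned}
$$

Dividing by $\varepsilon$ finishes the proof. $\square$

## 4. An induction over scales

Let $r$ be a power of 2. The *$r$-cell* with index $i$ is the interval $[ir,(i+1)r)$. It is called *good* if both of the following hold, and *bad* otherwise.

(a) Each of the $r$-cells with indices $i-1$, $i$, $i+1$ contains an $r$-long vertex.

(b) All $r$-long vertices of these three cells are connected to each other in $\Lambda_{8r}(ir)$.

*Observations*

(iii) If $u$ is $2r$-long, then every spine vertex connected to $u$ is $r$-long.

(iv) All $r$-long vertices in a run of consecutive good $r$-cells are connected to each other, within the union of the corresponding boxes.

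(v) If $u$ is $r$-long and lies in a good $r$-cell, then it is connected in $\Lambda_{9r}(u)$ to vertices of both neighbouring cells.

(vi) Cells whose indices differ by at least 17 are good or bad according to disjoint sets of edges.

Let $q_k$ be the probability that a given $2^k$-cell is bad. Put

$$m_0=\varepsilon,\qquad m_k=\min\{\varepsilon,1/k\}\quad(k\ge1).$$

We will often use that $m_j\le(1+k-j)\,m_k$ for $j\le k$. The aim of this section is the following result.

**Theorem 5.** *There are $K\ge1$ and $\varepsilon_0>0$ such that $q_k\le Km_k$ for all $k\ge0$ and all $\varepsilon\le\varepsilon_0$.*

In the proof, the constants $C$ do not depend on $K$.

### 4.1. *Long clusters that leave the spine*

We say that there is a *spike of range $s$* at $u$ if $u$ is $s$-long, but every spine vertex connected to $u$ in $\Lambda_s(u)$ lies within distance $s/4$ of $u$. This event depends only on $\Lambda_s(u)$.

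**Lemma 6.** *Let $K\ge1$, and suppose that $q_j\le Km_j$ whenever $2^j\le s/64$. Then, for any interval $J$ of length at most $3s$,*

$$P(\text{there is a spike of range }s\text{ at some }u\in J)\le CK^2m_{\lfloor\log s\rfloor}^2 .$$

*Proof.* Given a spike at $u$, let $a\le b$ be the extreme spine vertices connected to $u$ in $\Lambda_s(u)$. Then $b-a\le s/2$.

Suppose first that $2^j\le b-a<2^{j+1}$ with $j\ge5$, and put $r=2^{j-5}\le s/64$. The vertices $a$ and $b$ are $r$-long and extreme. So, by (v), their $r$-cells are bad, and (vi) applies to these two cells.

Let $z$ be the multiple of $2^j$ with $a\in[z,z+2^j)$. Given $z$ there are boundedly many choices for the two cells, and their status is determined by $\Lambda_{2^{j+2}}(z)$. Since $u$ is $s$-long, the event in (E4) occurs in some page for the annulus $(z;2^{j+3},s/4)$, unless that annulus is empty. There are at most $Cs/2^j$ choices of $z$. By independence, this value of $j$ contributes at most

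$$C\,\frac{s}{2^j}\Big(\frac{2^j}{s}\Big)^2q_{j-5}^2\le CK^2\,\frac{2^j}{s}\,m_j^2 .$$

If $b-a<32$, then the spine edges to the left of $a$ and to the right of $b$ are closed. The same argument gives a contribution of at most $C\varepsilon^2/s$. Summing over $j$ proves the lemma. $\square$

This lemma is where the book differs from the long-range model of [1]. A long edge ends in a small cluster with a probability that does not depend on its length. A large cluster of a page is very unlikely to meet the spine in only a short interval.

### 4.2. *Proof of Theorem 5*

A cell is good if all spine edges of its box are open. So $q_k\le C\varepsilon$ for $k\le7$. Let $k>7$, and assume that $q_j\le Km_j$ for all $j<k$. Put $R=2^k$ and $r=R/128$, and use the notation of Section 3. We estimate the probability that the $R$-cell with index 0 is bad.

*Step* 1: *Reduction to a separation.* Consider the $r$-cells in $[-6R,6R)$. The probability that two of them are bad and have indices differing by at least 17 is at most $CK^2m_k^2$. Suppose that this does not happen. Then all the bad ones lie in an interval $Z$ made of 17 cells.

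Each of the three $R$-cells in $[-R,2R)$ contains a good $r$-cell outside $Z$. By (iv), the $r$-long vertices of that cell are connected to a cell at one end of $[-6R,6R)$, so they are $R$-long. Thus (a) holds at scale $R$.

Suppose that (b) fails, so that two $R$-long vertices of $[-R,2R)$ are not connected in $\Lambda$. By (iv), $Z$ meets $[-R,2R)$. Also by (iv), the $r$-long vertices of $[-6R,6R)$ to the left of $Z$ belong to a single cluster $L$ of $\Lambda$, and those to the right of $Z$ belong to a single cluster $M$.

If $L=M$, then some $R$-long vertex $u\in[-R,2R)$ is not in $L$. By (iii), $u$ and all spine vertices connected to it in $\Lambda_R(u)$ lie in $Z$. Since $17r<R/4$, there is a spike of range $R$ at $u$. Lemma 6 now gives

$$q_k\le CK^2m_k^2+P(\mathcal S), \tag{6}$$

where $\mathcal S$ is the event that we are in the situation just described and $L\ne M$.

*Step* 2: *The width of the separation.* Assume $\mathcal S$. Let $x$ be the largest spine vertex in $[-5R,5R]$ that is connected to $S$ in $\Lambda$.

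The set $S$ meets $L$, and $L$ is the only cluster that can meet both $S$ and $(-3R,\infty)$. Moreover, $L$ meets the cell immediately to the left of $Z$ and, by (iii), has no spine vertex between $Z$ and $6R$. Hence

$$x\in L,\qquad -2R<x\le\max Z<3R.$$

Let $u$ be the smallest spine vertex in $[-5R,5R]$ that is connected to $T_x$ in $\Lambda$. Define the *width* by $w=x+1-u\ge0$. We have $w<19r$. Otherwise $u$ would be $r$-long and to the left of $Z$, hence in $L$, whereas $L$ does not meet $T_x$.

If $w<w_0$, then $A_x(w_0)$ occurs, and Theorem 4 applies. Larger widths are covered by the next claim.

**Claim.** *For $7\le j\le k$, we have $P(\mathcal S,\ 2^j\le w<2^{j+1})\le CK^3m_j^3$.*

*Step* 3: *Proof of the Claim.* Put $\rho=2^{j-7}$. Let $B$ be the cluster of $u$ in $\Lambda$, so that $B\ne L$. Both $u$ and $x$ are $128\rho$-long. By (iii), all spine vertices of $B$ and of $L$ are $\rho$-long.

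Let $i_u$ and $i_x$ be the indices of the $\rho$-cells containing $u$ and $x$. Then $i_x-i_u\ge127$. Both cells are bad, by (v) and the extremality of $u$ and $x$. Call a $\rho$-cell *central* if its index lies in $[i_u+17,\,i_x-17]$. We show that at least one of the following occurs:

- the cells $i_u$ and $i_x$ are bad, and so is some central cell;
- the cell $i_x$ is bad, and there is a spike of range $72\rho$ at a vertex of the cell $i_u$;
- the cell $i_u$ is bad, and there is a spike of range $72\rho$ at a vertex of the cell $i_x$.

Suppose that all central cells are good. By (iv), their $\rho$-long vertices belong to a single cluster $G$ of $\Lambda$. If $G\ne B$, then $B$ meets no central cell. It also has no vertex in $[-5R,u)$. So its spine vertices within distance $72\rho$ of $u$ are in fact within distance $18\rho$ of $u$, and there is a spike at $u$. If $G=B$, then $G\ne L$, and the same reasoning gives a spike at $x$.

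In each of the three alternatives, the listed events depend on disjoint sets of edges. By the induction hypothesis and Lemma 6, for given cells each alternative has probability at most $CK^3m_j^3$.

Let $z$ be the multiple of $2^j$ with $u\in[z,z+2^j)$. Given $z$ there are boundedly many choices for the cells, and the three alternatives are determined by $\Lambda_{2^{j+2}}(z)$. By the definition of $u$, no open path in $\Lambda$ joins $[-5R,u)$ to $T_x$. So the event in (E2) occurs for the annulus $(z;2^{j+3},R)$ in all three pages. This has probability at most $C2^j/R$, and it is independent of the edges of $\Lambda_{2^{j+2}}(z)$. As there are at most $CR/2^j$ choices of $z$, the Claim follows.

*Step* 4: *Closing the induction.* We combine (6), Theorem 4 and the Claim in two ways.

First take $w_0=128$. Since $\sum_jm_j^3\le C\varepsilon^2$,

$$q_k\le C\varepsilon+CK^2m_k^2+CK^3\sum_{j}m_j^3\le C_1(1+K^3\varepsilon)\,\varepsilon. \tag{7}$$

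Next, for $k\ge14$, take $w_0=2^{\lfloor k/2\rfloor}$. Since $km_k\le1$ and $m_k^2\le\varepsilon/k$,

$$q_k\le\frac Ck+CK^2m_k^2+CK^3k\,m_k^3\le C_1(1+K^3\varepsilon)\,\frac1k. \tag{8}$$

Here $C_1\ge1$ is an absolute constant, which we also take large enough that $q_k\le C_1\varepsilon$ for $k\le7$. Let $K=2C_1$ and $\varepsilon_0\le\min\{K^{-3},1/14\}$. Then $q_k\le Km_k$, by (7) if $k\le1/\varepsilon$ and by (8) otherwise. $\square$

## 5. Proof of Theorem 2

From now on $K$ is fixed and is absorbed into $C$. Suppose that the cluster of 0 is finite, and let $a\le0\le b$ be its extreme spine vertices.

If $2^j\le b-a<2^{j+1}$ with $j\ge5$, then by (v) the $2^{j-5}$-cells of $a$ and $b$ are bad. There are boundedly many choices for these cells, and (vi) applies to them. By Theorem 5 this case has probability at most $Cm_j^2$. If $b-a<32$, then two spine edges near the origin are closed, which has probability at most $C\varepsilon^2$. Since $\sum_jm_j^2\le C\varepsilon$, we obtain (1), after decreasing $\varepsilon_0$ if necessary.

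Suppose in addition that 0 is $n$-long. Then either $b-a>n/4$, or there is a spike of range $n$ at 0. By the above and Lemma 6, the probability in (2) is at most

$$C\sum_{j\,:\,2^{j+1}>n/4}m_j^2+Cm_{\lfloor\log n\rfloor}^2\le\frac C{\log n}.$$

For the lower bound, let $R=2^k\ge n$, so that $k\ge1/\varepsilon$. Let $W$ be the number of $R$-breaks in $[4R,4R+R/4]$. By (3), $c\varepsilon\le EW\le C\varepsilon$.

Consider two vertices $y<y'$ of this interval, at distance $d$. If both are $R$-breaks, then both are breaks at range $\lfloor d/3\rfloor$ (a condition on the two spine edges only, if $d<3$). Also, the event in (E2) occurs for the annulus $(y;2d,R)$ in all three pages. These three events are independent, so the probability is at most

$$C(\varepsilon/d)^2(d/R).$$

Summing over pairs gives $EW^2\le C\varepsilon+C\varepsilon^2k\le C\varepsilon^2k$. Therefore

$$P(W>0)\ge\frac{(EW)^2}{EW^2}\ge\frac ck .$$

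The same holds for the interval $[-4R-R/4,-4R]$.

Let $F_R$ be the event that both intervals contain an $R$-break and that each page contains the following dual paths:

- a half-circuit in each of the annuli $(\pm4R;R/2,3R/4)$;
- a path in the annulus $(0;2R,6R)$ from $\Lambda_{R/2}(-4R)$ to $\Lambda_{R/2}(4R)$.

All these events are decreasing, so the RSW and Harris inequalities give $P(F_R)\ge c/k^2$. On $F_R$, the dual arms of the two breaks meet the half-circuits, which are joined to each other. So in every page a dual path connects the same two closed spine edges, one on each side of the origin. Hence the cluster of 0 is finite.

The event $F_R$ depends only on the annulus $(0;2R,6R)$. As $R$ runs through the powers of 8 that are at least $n$, these events are therefore independent of each other and of the event that 0 is $n$-long. The latter has probability at least $1/2$, by (1). The probability that at least one $F_R$ occurs is at least

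$$c\sum_{i\,:\,8^i\ge n}i^{-2}\ge\frac{c}{\log n}.$$

This gives the lower bound in (2), and Theorem 2 is proved. $\square$
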